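\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsi}{\boldsymbol{i}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\icomp}{\mathtt{i}}

\allowdisplaybreaks

\begin{document}
\title{The approximate rank of the greater-than matrix for polynomially small error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the incidence matrix between the points of a $d$-dimensional grid of side length $N$ and the anchored boxes. For $d=1$ this is the greater-than matrix. The smallest entrywise error of a rank-$n$ approximation to it is the Gelfand width of the summation operator from $\ell_1$ to $\ell_\infty$. The known lower and upper bounds for this error differ by a factor $\sqrt{\log N}$. We close the gap whenever $N$ is at most a fixed power of $n$: for $2n\le N^d$ the error is then of exact order $n^{-1/2}(\log(N^d/n))^d$, in every fixed dimension. In particular, for $\varepsilon=N^{-\delta}$ with $0<\delta<1/2$, the $\varepsilon$-rank of the greater-than matrix is of order $\varepsilon^{-2}(\log N)^2$, whereas random projections give $\varepsilon^{-2}(\log N)^3$. The approximating matrices are explicit, and they yield deterministic linear sketches of optimal size for range counting. The case of constant $\varepsilon$ is not resolved.
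\end{abstract}

\section{Introduction}

For $N,d\in\NN$ let $X_N=\{0,1,\ldots,N-1\}$. To every $\bsy\in X_N^d$ belongs the {\it anchored box} $\{\bsx\in X_N^d : x_l\le y_l \mbox{ for } l=1,\ldots,d\}$. The indicator functions of these boxes are the columns of the $N^d\times N^d$ matrix
$$Q_{N,d}(\bsx,\bsy):=\prod_{l=1}^d\one[x_l\le y_l],\qquad \bsx,\bsy\in X_N^d.$$
The triangular matrix $Q_N:=Q_{N,1}$ is called the {\it greater-than matrix}, and $Q_{N,d}$ is its $d$-th Kronecker power.

For a real matrix $G$ let $\|G\|$ be the largest absolute value of an entry. The {\it $n$-th approximation error} and the {\it $\varepsilon$-rank} of $G$ are
$$e_n(G):=\min_{\rank B\le n}\|G-B\|\quad\mbox{ and }\quad \rank_\varepsilon(G):=\min\{n : e_n(G)\le\varepsilon\}.$$

The number $e_n(Q_{N,d})$ has several interpretations. It is the Kolmogorov $n$-width, in the uniform norm, of the set of indicator functions of anchored boxes. By duality it is also the Gelfand width of the summation operator from $\ell_1$ to $\ell_\infty$, which maps a measure on the grid to its distribution function. In other words, it is the best accuracy with which the distribution function of every probability measure on $X_N^d$ can be recovered from $n$ fixed linear measurements. Its order of magnitude has been studied by Alon, Lee, Shraibman and Vempala~\cite{ALSV} and by Kashin, Malykhin and Ryutin~\cite{KMR}, and is an open problem.

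\paragraph{Known bounds.} The matrix $Q_{N,d}$ factors through a Hilbert space with factorization norm of order $(\log N)^d$; see~\cite{MNT}. A random projection of the two factors to dimension $n$ gives
\begin{equation}\label{eq:JL}
e_n(Q_{N,d})\lesssim_d \frac{(\log N)^{d+1/2}}{\sqrt n},
\end{equation}
see \cite{ALSV,Glu,KMR}. The extra factor $\sqrt{\log N}$ comes from a union bound over the entries. Lower bounds based on orthogonality do not contain this factor. For example, for constant error it is known from \cite{ALSV,KMR} that
\begin{equation}\label{eq:gap}
(\log N)^2\lesssim \rank_{1/3}(Q_N)\lesssim(\log N)^3 .
\end{equation}
No such gap arises for integral norms. There the order of the corresponding widths is known, namely $d_n(W_1^1,L_p)\asymp_p n^{-1/2}\log n$ for $2<p<\infty$, as shown by Malykhin~\cite{Mal}.

For the $N\times N$ identity matrix, Kashin~\cite{Kas} proved that the error is of order $n^{-1/2}$, without any logarithm, as long as $2n\le N\le n^A$ with fixed $A$. We call this the {\it polynomial range}. Some restriction on $N$ is necessary for this result; see~\cite{Alon}. It is natural to apply it to $Q_N$ by splitting intervals into dyadic ones, as is customary for deterministic sketches (see, e.g., \cite{GM}). However, the rank then has to be shared among about $\log N$ levels, and the errors of these levels add up. This leads to the order $n^{-1/2}(\log N)^{3/2}$ once more. To the best of our knowledge, nothing better than \eqref{eq:JL} was available when $N^d$ is a large fixed power of $n$.

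\paragraph{Aim.} We show that in the polynomial range the factor $\sqrt{\log N}$ can be removed, and we determine the exact order. For $2n\le N^d\le n^A$ we obtain
$$e_n(Q_{N,d})\asymp_{d,A}\frac{1}{\sqrt n}\left(\log\frac{N^d}{n}\right)^d$$
(see Theorem~\ref{thm:main}). The new part is the upper bound (see Theorem~\ref{thm:upper}). For its proof we write the coordinates in a base so large that only boundedly many digits occur. The comparison of single digits is expanded into a Fourier sum, and the equality of the leading digits is tested by evaluating polynomials over a finite field. The point is that the evaluation point of the polynomial also selects the term of the Fourier sum. As a result, each entry of the error matrix is a sum of boundedly many small terms, and no union bound is needed.

This device is presented in Section~\ref{sec:hash}. In Section~\ref{sec:boxes} we apply it to anchored boxes and prove a matching lower bound with the help of Haar functions (see Theorem~\ref{thm:lower}). Section~\ref{sec:cons} contains the consequences for the approximate rank (see Corollary~\ref{cor:rank}) and for linear sketches (see Corollary~\ref{cor:sketch}). Our results do not narrow the gap in \eqref{eq:gap}. We return to this in Section~\ref{sec:sum}.

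\paragraph{Basic notations.} Logarithms are natural, $\NN=\{1,2,\ldots\}$ and $\NN_0=\{0,1,\ldots\}$. The symbol $\one[\cdot]$ equals $1$ if the statement in brackets holds and $0$ otherwise. Vector norms are denoted by $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. The relations $f\lesssim g$ and $g\gtrsim f$ mean that $f\le Cg$, where $C>0$ depends at most on the parameters attached as subscripts. If both $f\lesssim g$ and $g\lesssim f$ hold, then we write $f\asymp g$.

\section{Hashing by polynomials over $\FF_q$}\label{sec:hash}

Let $q$ be a prime and let $\FF_q$ be the field with $q$ elements. Two distinct polynomials of degree at most $k$ over $\FF_q$ agree in at most $k$ points. It is classical to use this fact for approximating identity matrices; see, e.g., DeVore~\cite{DeV} and Nelson, Nguyen and Woodruff~\cite{NNW}. We need a version for block-diagonal matrices in which the size of the blocks does not multiply the rank.

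\begin{defin}\rm
Let $m\in\NN$ and $\nu>0$. An {\it $(m,\nu)$-expansion} of a real matrix $G$ is a representation $G=G_1+\cdots+G_m$ by real matrices of rank at most $2$ such that $\|G_1\|+\cdots+\|G_m\|\le\nu$.
\end{defin}

\begin{prop}\label{prop:hash}
Let $X$ be a finite set and let $G\in\RR^{X\times X}$ have an $(m,\nu)$-expansion. Let $q\ge 2m$ be a prime, let $k\in\NN_0$, and let $\pi$ be a map on $X$ which takes at most $q^{k+1}$ values. Then the matrix
$$G^\pi(x,y):=\one[\pi(x)=\pi(y)]\,G(x,y)$$
satisfies
$$e_{2q^2}(G^\pi)\le\frac{2k\nu}{q}.$$
\end{prop}

\begin{proof}
We cut every nonzero term $G_j$ of the expansion into $\lceil q\|G_j\|/(2\nu)\rceil$ equal summands. This produces at most $q/2+m\le q$ summands. After adding zero matrices if necessary, we can index them by the elements of $\FF_q$. Thus
\begin{equation}\label{eq:split}
G=\sum_{t\in\FF_q}H_t,\qquad \rank H_t\le2,\qquad \|H_t\|\le\frac{2\nu}{q}.
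\end{equation}
There are $q^{k+1}$ polynomials of degree at most $k$ over $\FF_q$. Hence we can attach such a polynomial $p_x$ to every $x\in X$ in such a way that $p_x=p_y$ if and only if $\pi(x)=\pi(y)$. Put
$$B(x,y):=\sum_{t\in\FF_q}\one[p_x(t)=p_y(t)]\,H_t(x,y).$$
For $t,z\in\FF_q$ let $D_{t,z}$ be the diagonal matrix with entries $\one[p_x(t)=z]$. Then
$$B=\sum_{t,z\in\FF_q}D_{t,z}H_tD_{t,z},$$
and therefore $\rank B\le 2q^2$.

If $\pi(x)=\pi(y)$, then every $t$ contributes to $B(x,y)$, and \eqref{eq:split} gives $B(x,y)=G(x,y)=G^\pi(x,y)$. If $\pi(x)\ne\pi(y)$, then $G^\pi(x,y)=0$ and only the roots of $p_x-p_y$ contribute. There are at most $k$ of them, so that $|B(x,y)|\le 2k\nu/q$.
\end{proof}

The matrices to which we apply Proposition~\ref{prop:hash} compare one digit in each coordinate. Their expansions come from the usual estimate for the Fourier coefficients of an interval.

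\begin{lem}\label{lem:fourier}
Let $b\ge2$ be an integer, let $\xi_1,\ldots,\xi_d$ be maps from a finite set $X$ to $\{0,1,\ldots,b-1\}$, and let $\tau_1,\ldots,\tau_d\in\{0,1\}$. Then the matrix
$$G(x,y)=\prod_{l=1}^d\one[\xi_l(y)-\xi_l(x)\ge\tau_l]$$
has a $\big((2b)^d,(2+\log b)^d\big)$-expansion.
\end{lem}

\begin{proof}
For $\tau\in\{0,1\}$ let $\phi_\tau:\ZZ\to\{0,1\}$ have period $2b$, with value $1$ on $\{\tau,\ldots,\tau+b-1\}$ and value $0$ on $\{\tau-b,\ldots,\tau-1\}$. Then $\phi_\tau(z)=\one[z\ge\tau]$ for $|z|\le b-1$. We have
$$\phi_\tau(z)=\sum_{h=-b+1}^{b}c_{\tau,h}\,{\rm e}^{\pi\icomp hz/b},\qquad\mbox{where}\quad c_{\tau,h}=\frac1{2b}\sum_{z=\tau}^{\tau+b-1}{\rm e}^{-\pi\icomp hz/b}.$$
Here $c_{\tau,0}=1/2$. For $0<|h|\le b$, summing the geometric series gives
$$|c_{\tau,h}|\le\frac{1}{2b\,|\sin(\pi h/(2b))|}\le\frac1{2|h|}.$$
It follows that $\sum_h|c_{\tau,h}|\le \frac12+\sum_{h=1}^b\frac1h\le 2+\log b$.

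Now we multiply out $G(x,y)=\prod_{l}\phi_{\tau_l}(\xi_l(y)-\xi_l(x))$. This writes $G$ as a sum of $(2b)^d$ complex matrices of rank at most one. All entries of the term with index $(h_1,\ldots,h_d)$ have modulus $\prod_l|c_{\tau_l,h_l}|$. Since $G$ is real, we may replace each term by its real part, which has rank at most $2$.
\end{proof}

\section{Anchored boxes}\label{sec:boxes}

\paragraph{Decomposition by digits.} Let $b\ge2$ and $s\ge1$ be integers. For $x\in\NN_0$ and $i\in\NN_0$ put $\pi_i(x):=\lfloor x/b^i\rfloor$. For $i\ge1$ let $\xi_i(x):=\pi_{i-1}(x)-b\,\pi_i(x)$ be the $i$-th lowest digit of $x$ in base $b$. Set $\tau_1:=0$ and $\tau_i:=1$ for $i\ge2$. For every $i\ge1$ we have
\begin{align*}
\one[\pi_{i-1}(y)-\pi_{i-1}(x)\ge\tau_i]={}&\one[\pi_i(y)-\pi_i(x)\ge1]\\
&+\one[\pi_i(x)=\pi_i(y)]\,\one[\xi_i(y)-\xi_i(x)\ge\tau_i].
\end{align*}
For $i=1$ the left-hand side is $Q_N(x,y)$. Applying the identity for $i=1,\ldots,s$ in turn, we obtain $Q_N=C+F$, where
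\begin{align}
C(x,y)&:=\one[\pi_s(x)<\pi_s(y)],\nonumber\\
F(x,y)&:=\sum_{i=1}^s\one[\pi_i(x)=\pi_i(y)]\,\one[\xi_i(y)-\xi_i(x)\ge\tau_i].\label{eq:F}
\end{align}
We keep the coarse part $C$ as it is and approximate the fine part $F$.

\begin{prop}\label{prop:param}
Let $b\ge2$, $s\ge1$ and $k\ge0$ be integers, and let $q$ be a prime with
$$q\ge2(2b)^d\quad\mbox{ and }\quad q^{k+1}\ge N^d.$$
Then for every integer $n\ge dN^db^{-s}+2s^dq^2$ we have
$$e_n(Q_{N,d})\le\frac{2k}{q}\,\big(s(2+\log b)\big)^d.$$
\end{prop}

\begin{proof}
The row of $C$ with index $x$ depends only on $\pi_s(x)$, and it vanishes if $\pi_s(x)=\pi_s(N-1)$. Hence $\rank C\le\pi_s(N-1)\le Nb^{-s}$. From
$$Q_{N,d}-F^{\otimes d}=\sum_{l=1}^dF^{\otimes(l-1)}\otimes C\otimes Q_N^{\otimes(d-l)}$$
we get
\begin{equation}\label{eq:coarse}
\rank\,(Q_{N,d}-F^{\otimes d})\le dN^db^{-s}.
\end{equation}

By \eqref{eq:F}, the matrix $F^{\otimes d}$ is a sum of $s^d$ matrices, one for each $\bsi\in\{1,\ldots,s\}^d$. The matrix with index $\bsi$ is of the form $G^\pi$ on $X=X_N^d$, with
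$$\pi(\bsx)=\big(\pi_{i_1}(x_1),\ldots,\pi_{i_d}(x_d)\big),\qquad G(\bsx,\bsy)=\prod_{l=1}^d\one[\xi_{i_l}(y_l)-\xi_{i_l}(x_l)\ge\tau_{i_l}].$$
The map $\pi$ takes at most $N^d\le q^{k+1}$ values. By Lemma~\ref{lem:fourier} and Proposition~\ref{prop:hash}, the matrix $G^\pi$ is within distance $2k(2+\log b)^d/q$ of a matrix of rank at most $2q^2$. We add these $s^d$ approximations to the matrix in \eqref{eq:coarse}. The sum has rank at most $n$ and approximates $Q_{N,d}$ with the stated error.
\end{proof}

\paragraph{The upper bound.} It remains to choose the parameters. For $n\in\NN$ with $2n\le N^d$ we abbreviate
$$\Lambda:=\log\frac{N^d}{n}\ge\log2.$$

\begin{thm}\label{thm:upper}
Let $d,N,n\in\NN$ with $n\ge2$ and $2n\le N^d$, and define $\alpha>1$ by $N^d=n^\alpha$. Then
$$e_n(Q_{N,d})\lesssim_d\alpha^{1+d/2}\,\frac{\Lambda^d}{\sqrt n}.$$
\end{thm}

\begin{proof}
Since $e_n(Q_{N,d})\le1$, we may assume that $n$ is sufficiently large in terms of $d$ and that $\alpha^{d/2}\Lambda^d\le\sqrt n$. We have
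\begin{equation}\label{eq:alpha}
\alpha=1+\frac{\Lambda}{\log n}\le1+\Lambda\le3\Lambda.
\end{equation}
Consequently $\alpha^{3d/2}\le3^d\sqrt n$, which gives $\alpha^d\lesssim_d n^{1/3}$.

Put
$$R:=\frac{2dN^d}{n},\qquad s:=\lceil8d\alpha\rceil,\qquad b:=\lceil R^{1/s}\rceil,\qquad k:=\lfloor4\alpha\rfloor.$$
As $1<R\le n^\alpha$, we have $2\le b\le2R^{1/s}\le2n^{1/(8d)}$, and hence $2(2b)^d\le2\cdot4^dn^{1/8}$. Furthermore $\sqrt{n/s^d}\gtrsim_dn^{1/3}$. By Bertrand's postulate there is a prime $q$ with
$$\frac14\sqrt{\frac{n}{s^d}}\le q\le\frac12\sqrt{\frac{n}{s^d}}.$$
For large $n$ this prime satisfies $q\ge n^{1/4}\ge2(2b)^d$, and so $q^{k+1}\ge n^\alpha=N^d$. Moreover,
$$dN^db^{-s}\le\frac{dN^d}{R}=\frac n2\qquad\mbox{and}\qquad2s^dq^2\le\frac n2 .$$
Thus Proposition~\ref{prop:param} applies. By \eqref{eq:alpha},
$$s(2+\log b)\le3s+\log R=3s+\log(2d)+\Lambda\lesssim_d\Lambda.$$
Finally, $2k/q\le32\,\alpha\,s^{d/2}/\sqrt n\lesssim_d\alpha^{1+d/2}/\sqrt n$. The product of these estimates is the asserted bound.
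\end{proof}

\paragraph{The lower bound.} Estimates of the following type are known; compare \cite{ALSV,KMR,Mal}. We give a proof because we need the bound for all $d$ and for $n$ up to $N^d/2$. It follows Roth's orthogonal function method~\cite{Roth}.

\begin{thm}\label{thm:lower}
For all $d,N,n\in\NN$ with $2n\le N^d$ we have
$$e_n(Q_{N,d})\gtrsim_d\min\left\{1,\frac{\Lambda^d}{\sqrt n}\right\}.$$
\end{thm}

The proof uses two orthonormal systems. A {\it dyadic interval} is a subset of $X_N$ of the form $I=\{m2^j,\ldots,(m+1)2^j-1\}$. For $|I|\ge2$ the {\it Haar function} $h_I$ equals $|I|^{-1/2}$ on the left half of $I$, equals $-|I|^{-1/2}$ on the right half, and vanishes elsewhere. For $|I|\ge4$ let $I'$ and $I''$ be the left and the right half of $I$, and put
$$g_I:=\frac{h_{I''}-h_{I'}}{\sqrt2}.$$
Thus $g_I$ has modulus $|I|^{-1/2}$ on $I$, with signs $-,+,+,-$ on the four quarters. For a product $I=I_1\times\cdots\times I_d$ of dyadic intervals of length at least $4$ we define $h_I$ and $g_I$ as tensor products, and $|I|$ denotes the number of points in $I$. The Haar functions are orthonormal. The functions $g_I$ are orthonormal as well, because different dyadic intervals have no half in common.

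\begin{lem}\label{lem:haar}
For every such box $I$ we have
$$h_I^\top Q_{N,d}\,g_I=8^{-d}|I|\qquad\mbox{and}\qquad\|Q_{N,d}\,g_I\|_2\le|I|.$$
\end{lem}

\begin{proof}
All quantities factor over the coordinates, so it suffices to treat $d=1$. Let $|I|=4a$. The function $y\mapsto|I|^{1/2}\sum_{x\le y}h_I(x)$ takes the values $1,2,\ldots,2a,2a-1,\ldots,0$ on $I$. Its sums over the four quarters are
$$\frac{a(a+1)}2,\qquad a^2+\frac{a(a+1)}2,\qquad a^2+\frac{a(a-1)}2,\qquad\frac{a(a-1)}2.$$
Hence $h_I^\top Q_Ng_I=2a^2/|I|=|I|/8$.

Since $g_I$ has sum zero, the function $(Q_Ng_I)(x)=\sum_{y\ge x}g_I(y)$ vanishes outside $I$. On $I$ its modulus is at most $\|g_I\|_1=|I|^{1/2}$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $Q=Q_{N,d}=B+E$ with $\rank B\le n$ and $\|E\|=\varepsilon:=e_n(Q)$. We may assume that $\varepsilon\le8^{-d}/2$. Let $\Lambda_0$ be a sufficiently large number depending only on $d$.

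Suppose first that $\Lambda\ge\Lambda_0$. Let $J$ be the largest integer with $2^{(J+1)d}\le N^d/n$. Then $J+2>\Lambda/(d\log2)$, so that $J-1\ge\Lambda/d$ if $\Lambda_0$ is large. Let $\cI$ be the family of all products of dyadic intervals with lengths in $\{2^2,\ldots,2^J\}$. For each of these lengths the dyadic intervals cover at least $N/2$ points of $X_N$. Therefore
$$\sum_{I\in\cI}|I|\ge\left(\frac{N\Lambda}{2d}\right)^d\qquad\mbox{and}\qquad\sum_{I\in\cI}|I|^2\le(2^{J+1}N)^d\le\frac{N^{2d}}{n}.$$
We have $|h_I^\top Eg_I|\le\varepsilon\|h_I\|_1\|g_I\|_1=\varepsilon|I|$. With Lemma~\ref{lem:haar} this yields
\begin{equation}\label{eq:below}
\sum_{I\in\cI}h_I^\top Bg_I\ge(8^{-d}-\varepsilon)\sum_{I\in\cI}|I|\ge\frac{N^d}{2}\left(\frac{\Lambda}{16d}\right)^d.
\end{equation}

Let $P$ be the orthogonal projection onto the column space of $B$. Bessel's inequality, applied to the rows of $P$ and of $E$, gives
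$$\sum_{I\in\cI}\|Ph_I\|_2^2\le n\qquad\mbox{and}\qquad\sum_{I\in\cI}\|Eg_I\|_2^2\le\varepsilon^2N^{2d}.$$
By Lemma~\ref{lem:haar} we also have $\sum_{I\in\cI}\|Qg_I\|_2^2\le N^{2d}/n$. The Cauchy--Schwarz inequality and the triangle inequality now imply
\begin{equation}\label{eq:above}
\sum_{I\in\cI}h_I^\top Bg_I=\sum_{I\in\cI}(Ph_I)^\top(Q-E)g_I\le\sqrt n\left(\frac{N^d}{\sqrt n}+\varepsilon N^d\right).
\end{equation}
Comparing \eqref{eq:below} and \eqref{eq:above}, we arrive at
$$\varepsilon\sqrt n\ge\frac12\left(\frac{\Lambda}{16d}\right)^d-1\gtrsim_d\Lambda^d,$$
provided that $\Lambda_0$ is large enough.

Now suppose that $\Lambda<\Lambda_0$. Every row of $Q_N^{-1}$ has at most two nonzero entries, and these are $\pm1$. Hence $\|Q^{-1}E\|\le2^d\varepsilon$. The matrix $Q^{-1}E$ acts as the identity on the kernel of $B$, whose dimension is at least $N^d/2$. So the sum of the squares of its entries is at least $N^d/2$. It follows that $4^d\varepsilon^2N^{2d}\ge N^d/2$, and hence
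$$\varepsilon\gtrsim_dN^{-d/2}=\frac{{\rm e}^{-\Lambda/2}}{\sqrt n}\gtrsim_d\frac{\Lambda^d}{\sqrt n}.\qedhere$$
\end{proof}

If $2n\le N^d\le n^A$, then $n\ge2$, $\alpha\le A$ and $\Lambda^d\le(A\log n)^d\lesssim_{d,A}\sqrt n$. Hence Theorems~\ref{thm:upper} and \ref{thm:lower} together give our main result.

\begin{thm}\label{thm:main}
Let $d\in\NN$ and $A>1$. For all $N,n\in\NN$ with $2n\le N^d\le n^A$ we have
$$e_n(Q_{N,d})\asymp_{d,A}\frac1{\sqrt n}\left(\log\frac{N^d}{n}\right)^d.$$
\end{thm}

\begin{rem}[Other test sets]\label{re:other}\rm
Let $Q_{N,d}^{\rm extr}$ and $Q_{N,d}^{\rm per}$ be the matrices whose columns are the indicator functions of all axis-parallel boxes in $X_N^d$ and of all boxes modulo $N$, respectively. The indicator function of an interval modulo $N$ is a signed sum of at most three anchored ones. Therefore
$$e_n(Q_{N,d})\le e_n(Q_{N,d}^{\rm extr})\le e_n(Q_{N,d}^{\rm per})\le3^de_n(Q_{N,d}),$$
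and Theorem~\ref{thm:main} holds for all three classes of boxes.
\end{rem}

\section{Approximate rank and linear sketches}\label{sec:cons}

We first express the results of Section~\ref{sec:boxes} in terms of the $\varepsilon$-rank.

\begin{cor}\label{cor:rank}
Let $d\in\NN$ and $\delta\in(0,d/2)$, and let $N$ be sufficiently large in terms of $d$ and $\delta$. For $N^{-d/2}\le\varepsilon\le N^{-\delta}$ we have
$$\rank_\varepsilon(Q_{N,d})\asymp_{d,\delta}\varepsilon^{-2}\big(1+\log(\varepsilon^2N^d)\big)^{2d}.$$
\end{cor}

\begin{proof}
Put $t:=\varepsilon^2N^d\ge1$ and $n^*:=\varepsilon^{-2}(1+\log t)^{2d}$.

For the upper bound let $n=\lceil Kn^*\rceil$ with $K\ge1$. If $2n>N^d$, then trivially $\rank_\varepsilon(Q_{N,d})\le2n$. Otherwise we use $n\ge\varepsilon^{-2}\ge N^{2\delta}$. This shows that $\Lambda\le\log t$ and that Theorem~\ref{thm:main} applies with $A=d/(2\delta)$. We obtain $e_n(Q_{N,d})\lesssim_{d,\delta}K^{-1/2}\varepsilon$. Thus $\rank_\varepsilon(Q_{N,d})\le n$ if $K$ is large in terms of $d$ and $\delta$.

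For the lower bound let $n=\rank_\varepsilon(Q_{N,d})\ge1$, and assume that $n\le cn^*$ for a small $c>0$. Then
$$\frac{N^d}{n}\ge\frac{t}{c\,(1+\log t)^{2d}}\ge2\sqrt{t}$$
if $c$ is small in terms of $d$. In particular $2n\le N^d$ and $\Lambda\ge(1+\log t)/2$. Theorem~\ref{thm:lower} gives $\varepsilon\gtrsim_d\min\{1,c^{-1/2}\varepsilon\}$. Since $\varepsilon\le N^{-\delta}$, this is impossible for small $c$ and large $N$.
\end{proof}

\begin{rem}[Beyond the polynomial range]\label{re:beyond}\rm
Theorem~\ref{thm:upper} does not require $\alpha$ to be bounded. Applying it with $d=1$ and $n\ge\varepsilon^{-2}$, we find for all $N\ge2$ and $\varepsilon\in(0,1/2]$ that
$$\rank_\varepsilon(Q_N)\lesssim\frac{(\log N)^2}{\varepsilon^2}\left(1+\frac{\log N}{\log(1/\varepsilon)}\right)^3.$$
This is of smaller order than the bound $\varepsilon^{-2}(\log N)^3$ from \eqref{eq:JL} as soon as $\log(1/\varepsilon)/(\log N)^{2/3}\to\infty$ for $N\to\infty$.
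\end{rem}

\paragraph{Deterministic sketches for range counting.} A finite multiset of points in $X_N^d$ is described by its vector of multiplicities $\mu\in\NN_0^{N^d}$. The entries of $Q_{N,d}^\top\mu$ count its points in the anchored boxes. For $d=1$ they are the ranks from which quantiles are computed.

An integer matrix $S$ with $N^d$ columns is called an {\it $\varepsilon$-sketch} if there is a map $\Phi$, not necessarily linear, such that
$$\|\Phi(S\mu)-Q_{N,d}^\top\mu\|_\infty\le\varepsilon\|\mu\|_1\qquad\mbox{for all }\mu\in\NN_0^{N^d}.$$
The vector $S\mu$ can be maintained while points are inserted and deleted. For $M\in\NN$, the {\it memory} of $S$ for at most $M$ points is $\log_2|\{S\mu:\mu\in\NN_0^{N^d},\ \|\mu\|_1\le M\}|$. The passage between sketches and low-rank matrices in the next proof is standard; compare \cite{Gan,NNW}.

\begin{cor}\label{cor:sketch}
Let $d\in\NN$ and $\delta\in(0,d/4]$, and let $N$ be sufficiently large in terms of $d$ and $\delta$. Let $N^{\delta-d/2}\le\varepsilon\le N^{-\delta}$ and $M\ge N^{2d}$. Up to factors depending only on $d$ and $\delta$, the least number of rows of an $\varepsilon$-sketch is
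$$\varepsilon^{-2}(\log N)^{2d},$$
and the least memory of an $\varepsilon$-sketch for at most $M$ points is
$$\varepsilon^{-2}(\log N)^{2d}\log M.$$
\end{cor}

\begin{proof}
Write $Q=Q_{N,d}$. By Corollary~\ref{cor:rank}, both $\rank_\varepsilon(Q)$ and $\rank_{\varepsilon/2}(Q)$ are of order $\varepsilon^{-2}(\log N)^{2d}$.

Let $S$ be an $\varepsilon$-sketch of rank $\rho$, and let $z$ be an integer vector in its kernel. The positive and the negative part of $z$ have the same image under $S$. Hence $\|Q^\top z\|_\infty\le\varepsilon\|z\|_1$. By scaling and continuity this inequality holds on the whole real kernel of $S$. The Hahn--Banach theorem then shows that every column of $Q$ is within $\ell_\infty$-distance $\varepsilon$ of the row space of $S$. Thus $\rho\ge\rank_\varepsilon(Q)$.

Next choose $\rho$ linearly independent columns of $S$, and give the corresponding points arbitrary multiplicities between $0$ and $M/\rho$. This produces at least $(M/\rho)^\rho\ge M^{\rho/2}$ different vectors $S\mu$, since $\rho\le N^d\le\sqrt M$. Both lower bounds follow.

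For the upper bounds let $B$ be a matrix of rank $\rho=\rank_{\varepsilon/2}(Q)$ with $\|Q-B\|\le\varepsilon/2$. Choose $\rho$ rows of $B$, with indices $\bsx_1,\ldots,\bsx_\rho$, which span a parallelepiped of maximal volume. By Cramer's rule,
$$B(\bsx,\bsy)=\sum_{i=1}^\rho a_i(\bsx)B(\bsx_i,\bsy)\qquad\mbox{with }|a_i(\bsx)|\le1.$$
Let $T:=\lceil2\rho/\varepsilon\rceil$, and let $S(i,\bsx)$ be an integer nearest to $Ta_i(\bsx)$. Since $\|B\|\le2$, we have
$$\left|Q(\bsx,\bsy)-\frac1T\sum_{i=1}^\rho S(i,\bsx)B(\bsx_i,\bsy)\right|\le\frac\varepsilon2+\frac\rho T\le\varepsilon.$$
So $S$ is an $\varepsilon$-sketch with $\rho$ rows. If $\|\mu\|_1\le M$, then the entries of $S\mu$ are integers of modulus at most $TM\le M^3$. Hence the memory of $S$ is $\lesssim\rho\log M$.
\end{proof}

\section{Summary and open problems}\label{sec:sum}

For fixed dimension $d$ the results can be collected as follows.
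\begin{itemize}
\item Widths: For anchored, arbitrary and periodic boxes, and for $2n\le N^d\le n^A$, the best uniform error of rank $n$ is of order $n^{-1/2}(\log(N^d/n))^d$. For $d=1$ this is the order of the Gelfand widths of the summation operator from $\ell_1^N$ to $\ell_\infty^N$ in the polynomial range.
\item Approximate rank: For $\varepsilon=N^{-\delta}$ with fixed $\delta\in(0,d/2)$ and large $N$ we have
$$\rank_\varepsilon(Q_{N,d})\asymp_{d,\delta}\varepsilon^{-2}(\log N)^{2d}.$$
This is also the optimal number of counters in a deterministic linear sketch for range counting.
\end{itemize}

Outside the polynomial range the exact order is still unknown, and we mention two questions.
\begin{itemize}
\item What is the order of $\rank_{1/3}(Q_N)$? By Corollary~\ref{cor:rank}, a lower bound of order $\varepsilon^{-2}(\log N)^{2+c}$ with $c>0$ is false for polynomially small $\varepsilon$. Any improvement of the left-hand side of \eqref{eq:gap} must therefore use that $N$ is superpolynomial in the rank.
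\item Is some growth in $\alpha$ necessary in Theorem~\ref{thm:upper}? For the identity matrix a factor of order $\sqrt\alpha$ is unavoidable in the nontrivial range~\cite{Alon}. We do not know whether this factor and the factor $\Lambda^d$ have to occur together.
\end{itemize}

\end{document}
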